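\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bw}{\bar w}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A Shorter Proof for the Last Seven Radii\\ of Perfect Codes in the Johnson Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Zhong completed the proof of Delsarte's conjecture by excluding nontrivial $e$-perfect codes in the Johnson scheme for $e\in\{1,2,4,9,10,12,16\}$. We give a shorter proof. For the six radii $e\ge2$ it is elementary, and needs neither linear forms in logarithms nor a computer search. For $e=1$ we shorten their argument, but keep Laurent's estimate, Gordon's bound and one finite test.
\end{abstract}

\section{Introduction}

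A code is perfect when the balls of some fixed radius around its words tile the space. For binary words of constant weight, the space is the Johnson graph $J(n,w)$. Its vertices are the $w$-subsets of $[n]$, and the distance between $X$ and $Y$ is $|X\setminus Y|$. A set of vertices is an \emph{$e$-perfect code} if every vertex is within distance $e$ of exactly one of its members. After taking complements we may suppose that
\[
\bw:=n-w=w+\delta,\qquad \delta\ge0 .
\]

The whole space, a single vertex, and a complementary pair in $J(4e+2,2e+1)$ are the \emph{trivial} perfect codes. Delsarte \cite{Del} conjectured that there are no others. Etzion, Zhang and Zhong reduced the conjecture to seven radii, and Zhang and Zhong \cite{ZZ} settled these. The revised version of \cite{EZZ} contains the full proof. We reprove the theorem of \cite{ZZ}.

\begin{theorem}[Main theorem]\label{thm:main}
If $e\in\{1,2,4,9,10,12,16\}$, then every $e$-perfect code in $J(n,w)$ is trivial.
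\end{theorem}

The framework is due to Gordon \cite{Gor} for $e=1$, and was extended to all radii in \cite{EZZ}. The size of a ball is squarefree, each of its prime factors has a power in a short interval, and one studies the reciprocals of the exponents. In \cite{ZZ}, for each of the seven radii, a small prime factor is found and the exponents are then bounded by linear forms in logarithms.

Our main observation is that this is unnecessary when $e\ge2$. Lloyd's theorem then supplies $e$ nearly equal integers. Comparing them produces a rational number that is too small for its denominator, and this bounds $n$ outright (Proposition~\ref{prop:size}). A denominator argument of this kind occurs in \cite{ZZ} for radius $1$, where it shows that a certain factor is prime. Once $n$ is bounded, one inequality excludes five radii, and a comparison of powers of $2$ and $3$ excludes $e=2$.

For $e=1$ we follow \cite{ZZ}, but dispense with that primality theorem and with the divisibility conditions of \cite{SE}. This case is still computer-assisted. It uses Gordon's published bound and a test on the binary digits of roots of $2$. A complete program for the test is given below. We have not run it: its outcome is taken from the equivalent computation reported in \cite{ZZ}. Nothing else is assumed from \cite{ZZ} or \cite{EZZ}.

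Section~\ref{sec:known} states the quoted results and Section~\ref{sec:prep} derives the framework. Section~\ref{sec:six} treats the radii $e\ge2$, and Section~\ref{sec:one} treats $e=1$.

\section{Known results and tools}\label{sec:known}

From now on we suppose that $J(n,w)$ contains a nontrivial $e$-perfect code, where $e$ is one of the seven radii. A ball of radius $e$ has size
\[
\Phi=\sum_{i=0}^e\binom wi\binom{\bw}i .
\]
We write $\log$ for the natural logarithm and $\nu_p$ for the $p$-adic valuation.

\subsection{Previous results on perfect codes}

We use the following standard facts \cite{BCN,Del}. The graph $J(n,w)$ is distance-regular, with $b_m=(w-m)(\bw-m)$ and $c_m=m^2$. Its adjacency matrix $A$ has eigenvalues
\[
\theta_j=w\bw-j(n+1-j)\qquad(0\le j\le w),
\]
with eigenspaces $V_j$. If $Y$ is a fixed set of size $t\le w$, every function of $X\cap Y$ lies in $V_0+\dots+V_t$.

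The $0$--$1$ matrix of the relation ``distance at most $m$'' is $\Psi_m(A)$. Here $\Psi_{-1}=0$ and $\Psi_0=1$, and summing the usual three-term recurrence gives
\begin{equation}\label{eq:rec}
\theta\,\Psi_m(\theta)=b_m\Psi_{m-1}(\theta)+(b_0-b_m-c_{m+1})\Psi_m(\theta)+c_{m+1}\Psi_{m+1}(\theta).
\end{equation}
In particular, $\Psi_e$ has degree $e$ and leading coefficient $(e!)^{-2}$, and $\Psi_e(\theta_0)=\Phi$.

\begin{proposition}[Lloyd's theorem, Section 5.2.2 of \cite{Del}]\label{prop:lloyd}
The polynomial $\Psi_e$ has $e$ distinct zeros among $\theta_1,\dots,\theta_w$.
\end{proposition}

\begin{proposition}[Theorems 13, 15 and 16 of \cite{ES}]\label{prop:ES}
We have $w\ge2e^2+4e+1$ and the strict Roos bound $n<(w-1)(2e+1)/e$. In particular, $\delta<w/e$.
\end{proposition}

\begin{proposition}[Embedded Steiner systems \cite{E96,E01,ES}]\label{prop:steiner}
For $v=w$ and for $v=\bw$, there exist Steiner systems $S(e+1,2e+1,v)$ and $S(2,e+2,v+2)$.
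\end{proposition}

\begin{proposition}[Theorem 8 of \cite{Gor}]\label{prop:gordon}
If $e=1$, then $n\ge2^{250}$.
\end{proposition}

\subsection{Tools from number theory}

By Kummer's theorem, $\nu_p\binom{a+b}{a}$ is the number of carries in the base-$p$ addition of $a$ and $b$. Let $h(x)$ denote the sum of $1/q$ over the primes $q\le x$.

\begin{proposition}[Theorems 5 and 12 of \cite{RS}]\label{prop:RS}
For $x\ge286$ and every integer $N\ge1$,
\[
h(x)<\log\log x+0.2615+\frac1{2\log^2x},\qquad \log\lcm(1,\dots,N)<1.04N .
\]
\end{proposition}

The last tool is needed only for $e=1$.

\begin{proposition}[Corollary 2 of \cite{Lau}, with $m=10$]\label{prop:laurent}
Let $p$ be an odd prime and let $u,s$ be positive integers. If $H\ge10$ and $H\ge\log(s+u/\log p)+0.38$, then
\[
\log|u\log2-s\log p|\ge-25.2\,H^2\log p .
\]
\end{proposition}

\section{Preparations}\label{sec:prep}

Let the zeros of $\Psi_e$ be $\theta_{L_1},\dots,\theta_{L_e}$, where $1\le L_1<\dots<L_e\le w$. Put
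\[
d=w+1-L_1,\qquad M=n+1-L_1=\bw+d .
\]
Evaluating $\Psi_e$ at $\theta_0$, and expressing $\theta_{L_1}$ in terms of $d$, we obtain
\begin{align}
(e!)^2\,\Phi&=\prod_{i=1}^eL_i\,(n+1-L_i),\label{eq:factor}\\
(d-1)(d+\delta)&=w+\theta_{L_1}.\label{eq:d}
\end{align}

\begin{lemma}\label{lem:small}
If $e=1$, then $2\mid\Phi$. If $e=2$, then $6\mid\Phi$ and $w\ge26$.
\end{lemma}

\begin{proof}
Let $v\in\{w,\bw\}$. For $e=1$, the system $S(2,3,v)$ forces $v$ to be odd, so $\Phi=1+w\bw$ is even.

For $e=2$, the systems $S(3,5,v)$ and $S(2,4,v+2)$ give
\[
3\mid v-2,\qquad 4\mid(v-1)(v-2),\qquad 4\mid(v+1)(v+2).
\]
Hence $v\equiv2\pmod{12}$, and $\Phi\equiv1+4+1\equiv0\pmod6$. Since $w\ge17$, we also get $w\ge26$.
\end{proof}

\begin{lemma}[Length of the interval]\label{lem:length}
We have $d(d-1)<w$ if $e=1$, and $d(d-1)<4(e-1)\bw$ if $e\ge2$. In both cases $2d\le\bw+1$ and $M\le2w+1$.
\end{lemma}

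\begin{proof}
If $e=1$, then $\theta_{L_1}=-1$ and \eqref{eq:d} reads $(d-1)(d+\delta)=w-1$. Thus $d\ge2$. All the claims follow, because $2(d-1)\le d(d-1)\le w-1$ and $d+\delta\le w-1$.

Let $e\ge2$. By \eqref{eq:rec}, the zeros of $\Psi_e$ are the eigenvalues of a symmetric tridiagonal matrix with rows $m=0,\dots,e-1$. Its diagonal entries are $b_0-b_m-c_{m+1}<mn$. The entry joining $m-1$ and $m$ is $\sqrt{b_mc_m}\le mn/2$. So the last row has sum less than $\frac32(e-1)n$, and every other row has sum less than $(2e-\frac72)n$. Gershgorin's theorem gives $\theta_{L_1}<(2e-\frac52)n$, and \eqref{eq:d} yields $d(d-1)<4(e-1)\bw$.

If $2d\ge\bw+2$, this bound gives $\bw+2<16(e-1)$, which contradicts $\bw\ge2e^2+4e+1$.

Finally, $w\ge4e(e+1)/(e-1)$ by Proposition~\ref{prop:ES} and Lemma~\ref{lem:small}. Therefore
\[
(d-1)^2<4(e-1)(1+1/e)\,w\le(1-1/e)^2w^2 .
\]
Together with $\delta<w/e$, this gives $M=w+\delta+d\le2w+1$.
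\end{proof}

The next statement is due to \cite{Gor} for $e=1$ and to \cite{EZZ} in general.

\begin{lemma}[Localization]\label{lem:local}
The number $\Phi$ is squarefree, and for each prime $p\mid\Phi$ there is an exponent $s_p\ge1$ with $\bw<p^{s_p}\le M$.
\end{lemma}

\begin{proof}
The characteristic vector $f$ of the code satisfies $\Psi_e(A)f=\mathbf 1$. Hence $f-\mathbf 1/\Phi$ is orthogonal to $V_0+\dots+V_{L_1-1}$.

Let $d\le k\le w$, and choose sets $Y'\subseteq Y$ with $|Y|=L_1-1$ and $|Y'|=w-k$. Exactly $\binom Mk$ vertices $X$ satisfy $X\cap Y=Y'$, and by orthogonality $\binom Mk/\Phi$ of them are codewords. Since $\binom Mk=\binom M{M-k}$ and $M\le2w+1$, we conclude that
\[
\Phi\ \Big|\ \binom Mk\qquad\text{for all } d\le k\le\bw .
\]

Let $p\mid\Phi$. Take the largest $t\ge0$ with $p^t\le\bw$, and then the largest multiple $k$ of $p^t$ with $k\le\bw$. We have $2k\ge\bw+1\ge2d$, so $\Phi\mid\binom Mk$.

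Now add $k$ and $M-k$ in base $p$. Because $p^t\mid k$ and $M\le2\bw<p^{t+2}$, a carry can only come out of the digit of $p^t$, and such a carry requires $p^{t+1}\le M$. Kummer's theorem gives $\nu_p(\Phi)=1$ and $\bw<p^{t+1}\le M$.
\end{proof}

\begin{lemma}[Common factors of exponents]\label{lem:gcd}
Let $p$ and $q$ be distinct prime divisors of $\Phi$, and let $g=\gcd(s_p,s_q)$.
\begin{enumerate}
\item[(a)] If $e=1$, or if $e=4$ and $p,q$ are odd, then $g=1$.
\item[(b)] If $p,q$ are odd, or if $\bw\ge360$, then $g\le2$.
\item[(c)] At most two odd prime divisors of $\Phi$ have exponent $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $g\ge2$. The powers $p^{s_p}$ and $q^{s_q}$ are distinct $g$th powers exceeding $\bw$. So they differ by more than $g\bw^{1-1/g}$, and by more than twice this if both are odd.

On the other hand, they differ by at most $d-1$. By Lemma~\ref{lem:length}, $d-1$ is less than $\sqrt{\bw}$ for $e=1$, less than $4\sqrt{\bw}$ for $e=4$, and less than $8\sqrt{\bw}$ in all cases. This proves (a) and (c). For (b), note that $6\bw^{2/3}>8\sqrt{\bw}$ when $\bw\ge6$, and that $3\bw^{2/3}>8\sqrt{\bw}$ when $\bw\ge360$.
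\end{proof}

\section{Exclusion of radii 2, 4, 9, 10, 12 and 16}\label{sec:six}

In this section $e\ge2$. We first bound $M$ by comparing the nearly equal integers $L_1,\dots,L_e$.

\begin{proposition}[Size bound]\label{prop:size}
We have
\[
\log M\le N_e:=\max\bigl\{1000,\ 2e\cdot e!\,\log\bigl(3(e!)^3\bigr)\bigr\}.
\]
\end{proposition}

\begin{proof}
Assume $\log M>1000$. Since $w>2\bw/3$ and $d-1<8\sqrt{\bw}$, we have
\[
L_1>M/3,\qquad \frac{d-1}{L_1}<\frac{24}{\sqrt M}.
\]

\emph{Step 1: a product of the $L_i$.}
Let $\mathcal Q$ be the set of primes $q\le e$ that do not divide $\Phi$. Then $|\mathcal Q|\le e-2$. This is clear for $e\ge4$, and it follows from Lemma~\ref{lem:small} for $e=2$. Hence the system
\[
\sum_{i=1}^e x_i=0,\qquad \sum_{i=1}^e x_i\,\nu_q(L_i)=0\quad(q\in\mathcal Q)
\]
has more unknowns than equations.

By Cramer's rule there is a nonzero integer solution in which each $|x_i|$ is zero or the absolute value of a minor. The coefficients are nonnegative. The first row has sum $e$, and by \eqref{eq:factor} the row of $q$ has sum at most $2\nu_q(e!)\le q^{\nu_q(e!)}$. Bounding a minor by the product of its row sums, we get
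\[
|x_i|\le B:=e\cdot e!.
\]
By \eqref{eq:factor}, every prime factor of $L_i$ lies in $\mathcal Q$ or divides $\Phi$. Thus
\[
\prod_{i=1}^eL_i^{x_i}=\prod_{p\mid\Phi}p^{m_p},\qquad\text{where } m_p=\sum_ix_i\,\nu_p(L_i).
\]

\emph{Step 2: the number $\rho=\sum_{p\mid\Phi}m_p/s_p$ is zero.}
Since $p>\bw^{1/s_p}$ and $L_i\le\bw$, we have $\sum_{p\mid\Phi}\nu_p(L_i)/s_p\le1$ for each $i$. Hence $\sum_p|m_p|/s_p\le eB$. Taking logarithms in Step 1 and using $\sum_i x_i=0$ gives
\[
\rho\log M=\sum_{p\mid\Phi}\frac{m_p}{s_p}\log\frac M{p^{s_p}}-\sum_{i=1}^ex_i\log\frac w{L_i}.
\]
Each logarithm on the right lies between $0$ and $(d-1)/L_1$. Therefore
\[
|\rho|\le\frac{48eB}{\sqrt M\log M}<\frac{eB}{\sqrt M}.
\]

Let $D$ be the least common multiple of the exponents $s_p$, so that $D\rho$ is an integer. Each of the six primes $p\le13$ has $s_p<2\log M$, if it divides $\Phi$. Every other prime has $s_p\le\log M/\log17$. Proposition~\ref{prop:RS} gives $D<(2\log M)^6M^{0.37}$, and so
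\[
|D\rho|<eB\,(2\log M)^6M^{-0.13}<1 .
\]
The last inequality holds because $\log(eB)<37$ and $\log M>1000$. Thus $\rho=0$.

\emph{Step 3: conclusion.}
As $\rho=0$, the reduced denominator of $m_p/s_p$ divides both $s_p$ and the least common multiple of the other exponents. By Lemma~\ref{lem:gcd}(b) it divides $2$. So $s_p\mid2m_p$ for every $p\mid\Phi$.

Fix $i$ with $x_i\ne0$, and let $L'$ be the product of the primes $p>e$ that divide $L_i$. Since $\Phi$ is squarefree, \eqref{eq:factor} shows that $L_i\le(e!)^3L'$. It also shows that $m_p=x_i$ for each $p\mid L'$.

Consequently $\tau=\sum_{p\mid L'}1/s_p$ is an integer multiple of $1/(2|x_i|)$. Moreover $\tau<1$, because $p>\bw^{1/s_p}$ and $L'\le\bw$. It follows that
\[
M/3<L_i\le(e!)^3M^{\tau}\le(e!)^3M^{1-1/(2B)},
\]
that is, $\log M<2B\log(3(e!)^3)$.
\end{proof}

\subsection{The radii 4, 9, 10, 12 and 16}

We now bound the sum of the reciprocal exponents from both sides, as in \cite{ZZ}. Proposition~\ref{prop:size} takes the place of the exponent bounds used there.

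\begin{theorem}\label{thm:five}
No nontrivial $e$-perfect code exists for $e\in\{4,9,10,12,16\}$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the sum of $1/s_p$ over the primes $p\mid\Phi$ with $s_p\ge2$. A prime with $s_p=1$ exceeds $\bw$, so by \eqref{eq:factor} it equals one of the $e$ numbers $n+1-L_i$. Hence $\Phi\le M^{e+\sigma}$.

For $v\in\{w,\bw\}$ we have $v\ge12e$ and $v\ge e^2/4$. Thus
\[
(v-i)(v-e+1+i)\ge(v-e/2)^2\qquad(0\le i<e),
\]
which gives $\binom ve\ge(23v/24)^e/e!$. Also $w>\frac45\bw$ and $M\le\frac12(3\bw+1)\le\frac{74}{49}\bw$. Therefore $\Phi>\binom we\binom{\bw}e>(M^2/3.11)^e/(e!)^2$, and
\begin{equation}\label{eq:lower}
\sigma>e-\frac{e\log3.11+2\log e!}{\log M}.
\end{equation}

For an upper bound, consider the exponents $s_p\ge2$ of the odd primes. They are at most $\log_3M$, and Lemma~\ref{lem:gcd} applies to them.
\begin{itemize}
\item If $e=4$, they are pairwise coprime. Replacing each by one of its prime factors shows that they contribute at most $h(\log_3M)$.
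\item If $e\ge9$, at most two of them equal $2$ and at most one is a multiple of $4$. Each of the rest has an odd prime factor that divides no other. So they contribute at most $1+\frac14+(h(\log_3M)-\frac12)$.
\end{itemize}
Put $\kappa=0$ for $e=4$ and $\kappa=\frac34$ otherwise. If $2\mid\Phi$, then $2^{s_2}>\bw$ gives $s_2\ge6$, and $s_2\ge11$ when $M\ge3^7$. By Proposition~\ref{prop:size},
\begin{equation}\label{eq:upper}
\sigma\le
\begin{cases}
h(5)+\kappa+\frac16&\text{if }M<3^7,\\[2pt]
h(N_e)+\kappa+\frac1{11}&\text{if }M\ge3^7.
\end{cases}
\end{equation}

The right side of \eqref{eq:lower} increases with $M$. We evaluate it at $M=2e^2+4e+2$ for the first range and at $M=3^7$ for the second, and we estimate $h(N_e)$ by Proposition~\ref{prop:RS}.
\[
\begin{array}{c|cc|ccc}
&\multicolumn{2}{c|}{M<3^7}&\multicolumn{3}{c}{M\ge3^7}\\
e&\sigma>&\sigma\le&N_e<&\sigma>&\sigma\le\\ \hline
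4&1.21&1.20&2100&2.58&2.41\\
9&2.23&1.95&3\cdot10^{8}&4.34&4.10\\
10&2.42&1.95&4\cdot10^{9}&4.59&4.22\\
12&2.79&1.95&10^{12}&5.03&4.44\\
16&3.49&1.95&10^{17}&5.66&4.79
\end{array}
\]
In each case the lower bound exceeds the upper bound.
\end{proof}

\subsection{The radius 2}

\begin{theorem}\label{thm:two}
No nontrivial $2$-perfect code exists.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:small} and~\ref{lem:local}, the interval $(\bw,M]$ contains powers $2^u$ and $3^v$. By Lemma~\ref{lem:length},
\begin{equation}\label{eq:23}
|2^u-3^v|\le d-1<2\sqrt{\bw}.
\end{equation}
Since $N_2=1000$, we have $v<911$.

Let $\alpha=\log_23$. Then $665\alpha=1054+\eta$ with $6\cdot10^{-5}<\eta<7\cdot10^{-5}$, and
\[
665(v\alpha-u)=(1054v-665u)+v\eta .
\]
If the integer $1054v-665u$ is zero, then $v=665$ and $v\alpha-u=\eta$. Otherwise $|v\alpha-u|\ge(1-911\eta)/665>\eta$. In either case
\[
4\cdot10^{-5}<|v\log3-u\log2|<2/\sqrt{\bw}.
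\]
So $\bw<2.5\cdot10^9$ and $3\le v\le19$.

Among these seventeen powers of $3$, inequality \eqref{eq:23} allows only the pairs $(27,32)$ and $(243,256)$. The interval $(\bw,M]$ is then contained in $(26,37]$ or in $(224,274]$, respectively. Neither of these contains any other prime power with exponent at least $2$.

The primes with $s_p=1$ exceed $w$, so $2$ and $3$ are the only possible prime factors of $L_1L_2$. By \eqref{eq:factor}, $L_1L_2$ divides $24$. But $L_2>L_1\ge w+1-\frac12(\bw+1)>w/4>6$, a contradiction.
\end{proof}

\section{No 1-perfect codes}\label{sec:one}

Now let $e=1$ and $L=L_1$, so that $\Phi=LM$. The estimates of this section are adapted from Section~6 of \cite{ZZ}. The saving comes from working with $L$ alone: we never need to know how $M$ factors, or which of $L$ and $M$ is even.

\subsection{Identities and exponent bounds}

Since $\theta_L=-1$, equation \eqref{eq:d} gives $w=(d-1)(d+\delta)+1$. Here $d\ge3$, because $d=2$ would give $n=3(w-1)$, contrary to Proposition~\ref{prop:ES}. It follows that $w<2L$, and that
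\begin{equation}\label{eq:id}
dL=(d-1)\bw+1,\qquad (d-1)(M-L)=L-1+d(d-1)<3L .
\end{equation}
By Lemma~\ref{lem:small} the exponent $u=s_2$ is defined. Proposition~\ref{prop:gordon} gives $\bw\ge2^{249}$, so $u\ge250$. Put
\[
\mathcal V=\{s_p:\ p\mid L,\ p\text{ odd}\},\qquad P=\prod_{s\in\mathcal V}s,\qquad T=\sum_{s\in\mathcal V}\frac1s .
\]
These exponents are at least $2$, since $L\le\bw$. They are pairwise coprime by Lemma~\ref{lem:gcd}(a).

\begin{lemma}\label{lem:constraints}
Every prime factor of $L$ is less than $d^2$. Moreover, $d<6P$ and $T>1-1.4/u$.
\end{lemma}

\begin{proof}
Let $p\mid L$, and write $p^{s_p}=\bw+j$ with $1\le j\le d$. By \eqref{eq:id}, $p$ divides
\[
(d-1)p^{s_p}-dL=(d-1)j-1 .
\]
This is a positive integer below $d^2$, which proves the first claim. There are $34$ primes below $144$, and $L$ is squarefree with $L>\bw/2>144^{34}$. Hence $d\ge13$.

Let $S=\sum_{p\mid L}1/s_p$, which equals $T$ or $T+1/u$. We have $\bw^S<L\le M^S$, so $S<1$. Also $uPS$ is an integer. Using \eqref{eq:id} and $2^u\le M$, we obtain
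\[
\frac1{uP}\le1-S\le\frac{\log(M/L)}{\log M}<\frac3{(d-1)\,u\log2}.
\]
The outer terms give $d<6P$. Since $d\ge13$, the right side is less than $0.4/u$, and this gives the bound on $T$.
\end{proof}

\begin{lemma}\label{lem:cap}
Every $s\in\mathcal V$ satisfies
\[
s\le5040\qquad\text{and}\qquad s\Bigl(1-\frac{\log(d-1)}{\log\bw}\Bigr)<2521 .
\]
\end{lemma}

\begin{proof}
Let $s=s_p$. Both $2^u$ and $p^s$ lie in $(\bw,M]$, so
\[
|u\log2-s\log p|<(d-1)/\bw,\qquad s\log p<\log\bw+0.001 .
\]
In particular $s+u/\log p<2.5s$. Proposition~\ref{prop:laurent}, applied with $H=\max\{10,\ \log(2.5s)+0.38\}$, gives
\[
s\Bigl(1-\frac{\log(d-1)}{\log\bw}\Bigr)<25.201\,H^2 .
\]
The bracket exceeds $\frac12$ by Lemma~\ref{lem:length}, so $s<50.402H^2$. If $H>10$, then $s=0.4\exp(H-0.38)>60H^2$, which is impossible. So $H=10$, and both claims follow.
\end{proof}

\subsection{The large range}

\begin{proposition}\label{prop:large}
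We have $u\le180338$.
\end{proposition}

\begin{proof}
Suppose not. Then $\log\bw>125000$ and $T>0.9999$. Let $N=\max\mathcal V$. Since $P$ divides $\lcm(1,\dots,N)$, Lemma~\ref{lem:constraints} and Proposition~\ref{prop:RS} give $\log d<1.04N+2$. By Lemma~\ref{lem:cap},
\[
N\Bigl(1-\frac{1.04N+2}{125000}\Bigr)<2521 .
\]
The left side is increasing for $N\le5040$, and it exceeds $2524$ at $N=2580$. Thus $N<2580$ and $\log d<2686$. As $p<d^2$, every $s=s_p\in\mathcal V$ satisfies
\[
s>\frac{\log\bw}{2\log d}>23 .
\]

The members $s$ of $\mathcal V$ have distinct least prime factors $q$. If $q\le23$, then $s$ is composite, and so $s\ge\max\{24,q^2\}$. Therefore
\[
T\le\frac2{24}+\sum_{\substack{5\le q\le23\\ q\text{ prime}}}\frac1{q^2}+h(2580)-h(23)<0.1661+2.3309-1.4989<0.999,
\]
a contradiction.
\end{proof}

\subsection{The bounded range and completion}

The following finite statement is checked by the program in Section~\ref{sec:program}.

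\begin{lemma}[Digit test]\label{lem:test}
Let $q\le173$ be an odd prime and let $250\le u\le180338$. Then $|2^{u/q}-c|\ge2^{-40}$ for every odd integer $c$.
\end{lemma}

\begin{theorem}\label{thm:one}
No nontrivial $1$-perfect code exists.
\end{theorem}

\begin{proof}
We know that $250\le u\le180338$. Suppose that some $s_p\in\mathcal V$ has an odd prime factor $q\le173$, and put $c=p^{s_p/q}$. Both $c^q$ and $2^u$ exceed $\bw$, and they differ by less than $\sqrt{\bw}$. Hence
\[
|c-2^{u/q}|<\frac{\bw^{1/2}}{\bw^{1-1/q}}\le\bw^{-1/6}<2^{-40},
\]
contrary to Lemma~\ref{lem:test}.

So the odd members of $\mathcal V$ have distinct least prime factors in $(173,5040]$. At most one member is even. Consequently
\[
T\le\tfrac12+h(5040)-h(173)<0.5+2.4115-1.9174=0.9941 .
\]
However, Lemma~\ref{lem:constraints} gives $T>1-1.4/250=0.9944$.
\end{proof}

Theorems~\ref{thm:five}, \ref{thm:two} and~\ref{thm:one} together prove Theorem~\ref{thm:main}.

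\subsection{The exact test}\label{sec:program}

If $2^{u/q}$ is within less than $2^{-40}$ of an odd integer, then $\lfloor2^{40+u/q}\rfloor$ is congruent to $2^{40}-1$ or $2^{40}$ modulo $2^{41}$. Write $u=qk+r$ with $0\le r<q$. For any integer $K\ge k+40$, this floor is obtained from $\lfloor2^{K+r/q}\rfloor$ by deleting the last $K-k-40$ binary digits. So Lemma~\ref{lem:test} holds if the following program, which uses only integer arithmetic, raises no error.

{\footnotesize
\begin{verbatim}
from sympy import primerange, integer_nthroot
for q in primerange(3, 174):
    K = 180338 // q + 40
    R = [integer_nthroot(1 << (q*K + r), q)[0] for r in range(q)]
    for u in range(250, 180339):
        k, r = divmod(u, q)
        assert (R[r] >> (K - k - 40)) % 2**41 not in (2**40 - 1, 2**40)
\end{verbatim}
}

The method is that of \cite{ZZ}, where the same digits were tested over the same range and no exception was found.

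\begin{thebibliography}{99}

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{Del} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{E96} T. Etzion, On the nonexistence of perfect codes in the Johnson scheme, \emph{SIAM J. Discrete Math.} 9 (1996), 201--209.

\bibitem{E01} T. Etzion, On perfect codes in the Johnson scheme, \emph{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 56 (2001), 125--130.

\bibitem{ES} T. Etzion and M. Schwartz, Perfect constant-weight codes, \emph{IEEE Trans. Inform. Theory} 50 (2004), 2156--2165.

\bibitem{EZZ} T. Etzion, X. Zhang and W. Zhong, There are no nontrivial perfect codes in the Johnson scheme, arXiv:2609.23128 (2026).

\bibitem{Gor} D. M. Gordon, Perfect single error-correcting codes in the Johnson scheme, \emph{IEEE Trans. Inform. Theory} 52 (2006), 4670--4672.

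\bibitem{Lau} M. Laurent, Linear forms in two logarithms and interpolation determinants II, \emph{Acta Arith.} 133 (2008), 325--348.

\bibitem{RS} J. B. Rosser and L. Schoenfeld, Approximate formulas for some functions of prime numbers, \emph{Illinois J. Math.} 6 (1962), 64--94.

\bibitem{SE} N. Silberstein and T. Etzion, On perfect codes in the Johnson graph, arXiv:1004.5195 (2010).

\bibitem{ZZ} X. Zhang and W. Zhong, The last seven open radii for perfect codes in the Johnson scheme, arXiv:2609.23368 (2026).

\end{thebibliography}

\end{document}
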